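\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Pro}{{\rm Pro}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\TV}{{\rm TV}}

\begin{document}
\title{Current Fluctuations of the One Dimensional Symmetric Simple Exclusion Process from the Diffusive to the Ballistic Scale and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integrated current $Q_t$ through the origin of the symmetric simple exclusion process on the infinite line, started from a Bernoulli step. Its large deviations are known in the range $Q_t\sim\sqrt t$. We determine $\log\langle e^{\lambda Q_t}\rangle$ and $\log \Pro(Q_t=n)$ for all $\lambda$, all $n$ and all initial densities, with an error bounded by the square of a logarithm. For $Q_t\sim t$ the distribution decays like $\exp[-t^2\Phi(|Q_t|/t)]$. The function $\Phi$ is given by complete elliptic integrals, and it connects the known tail $\exp[-Q_t^3/t]$ to a tail $\exp[-Q_t^2\log Q_t]$. The proof maps the generating function onto a Coulomb gas, which is bounded from above by Szeg\H{o}'s inequality and from below by a change of variables.
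\end{abstract}

\maketitle

key words: current fluctuations - large deviations - symmetric exclusion - Coulomb gas

\section{Introduction}

The symmetric simple exclusion process (SSEP) is one of the few interacting systems whose current fluctuations can be calculated away from a steady state. For a step initial condition on the infinite line, Derrida and Gerschenfeld \cite{DG}, using identities of Tracy and Widom \cite{TW}, wrote the generating function of the current as a Fredholm determinant and found its leading behavior at large times. Their formula has since been extended to a tagged particle \cite{IMS} and recovered from the macroscopic fluctuation theory \cite{BDGJL,MMS}. The density profile which accompanies a given current is known at large \cite{GPRIB} and at finite \cite{BG} times. The half line \cite{GMMSB}, some quenched initial states \cite{DG2,McC}, several species \cite{Cantini} and a weak asymmetry \cite{KLD} have also been treated.

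These large deviation results describe currents of order $\sqrt t$. At the far end of this range the logarithm of the probability is cubic in the current \cite{DG,DG2,SV,MS}. Currents of order $t$ require particles to move at a finite speed, and lie outside the macroscopic theory. In driven models such excess currents have a probability exponentially small in $t^2$ \cite{J,DLM}, and an elliptic rate function was recently found for the $q$-deformed polynuclear growth model \cite{CMR}. For the SSEP we know of no rate function in this range, nor of any estimate which holds across the different scales.

We use the setting of \cite{DG}. Particles on $\mathbb Z$ attempt jumps to the left and to the right, each at rate 1, and jumps onto occupied sites are suppressed. Initially the sites are filled independently, with probability $\rho_a$ for $x\le0$ and $\rho_b$ for $x>0$. The net number of jumps from site 0 to site 1 up to time $t$ is $Q_t$. With $r_+=\rho_a(1-\rho_b)$ and $r_-=\rho_b(1-\rho_a)$, the main result of \cite{DG} is that for fixed $\lambda$ and $t\to\infty$
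\begin{equation}
\log\langle e^{\lambda Q_t}\rangle\simeq\sqrt t\,F(\omega),\qquad
F(\omega)=\frac1\pi\int_{-\infty}^\infty dk\,\log(1+\omega e^{-k^2}),\qquad
\omega=r_+(e^\lambda-1)+r_-(e^{-\lambda}-1)>-1 .
\label{old}
\end{equation}

\bigskip

Our results involve two functions $\Psi(\ell)$ and $\Phi(q)$. For $0<m<1$, let $K,E$ be the complete elliptic integrals of parameter $m$ (modulus $\sqrt m$), and $K',E'$ those of parameter $1-m$. We set
\begin{equation}
q=\frac{mK^2}{(K-E)^2}-1,\qquad \ell=2\pi\,\frac{mKK'-(K-E)E'}{(K-E)^2},
\label{qell}
\end{equation}
\begin{equation}
\Psi(\ell)=\frac{q\ell}2+\frac{\pi^2}{6(K-E)^2}\left(\frac{2mK}{K-E}-1-m\right),\qquad \Phi(q)=q\ell-\Psi(\ell),
\label{PsiPhi}
\end{equation}
and $\Psi(0)=0$. We will see that $q$ and $\ell$ both increase from $0$ to $\infty$ as $m$ decreases from 1 to 0, and that $\Psi$ and $\Phi$ are Legendre transforms of each other. Finally let
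\begin{equation}
\Lambda=\max\{0,\log(1+\omega)\},\qquad
\Gamma_t(\omega)=\sqrt t\,F(\omega)+t^2\,\Psi(\Lambda/t)-\frac4{3\pi}\sqrt t\,\Lambda^{3/2}.
\label{Gamma}
\end{equation}

Our main result is that there is a numerical constant $C$ such that, for all $t\ge1$, all real $\lambda$ and all $\rho_a,\rho_b\in[0,1]$,
\begin{equation}
\Big|\log\langle e^{\lambda Q_t}\rangle-\Gamma_t(\omega)\Big|\le C\log^2(1+t+\Lambda).
\label{main}
\end{equation}
This determines the whole distribution of the current: for every integer $n$ of non-zero probability,
\begin{equation}
\Big|\log\Pro(Q_t=n)-\inf_\lambda\,[\Gamma_t(\omega)-\lambda n]\Big|\le C\log^2(1+t+|n|).
\label{dist}
\end{equation}
Moreover, for all $n\ge1$ and $r_+>0$,
\begin{equation}
\Big|\log\Pro(Q_t=n)+t^2\,\Phi(n/t)-n\log[\rho_a(1-\rho_b)]\Big|\le C\left[\frac tn+\log^2(1+t+n)\right].
\label{tail}
\end{equation}
Negative $n$ are obtained by exchanging $\rho_a$ and $\rho_b$. In particular $t^{-2}\log\Pro(Q_t=\lfloor qt\rfloor)\to-\Phi(q)$ for all $q>0$, whatever the densities, provided that $r_+>0$.

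\medskip\noindent
{\bf Remark:} $\Phi$ is analytic for $q>0$, so that no phase transition occurs on the ballistic scale. Its limiting forms are
\begin{equation}
\Phi(q)=\frac{\pi^2}{12}q^3-\frac{\pi^2}{32}q^4+O(q^5)\quad(q\to0),\qquad
\Phi(q)=q^2\log(4q)-\frac32q^2+q+o(q)\quad(q\to\infty).
\label{limits}
\end{equation}
Keeping only the cubic term in (\ref{tail}) gives the tail found in \cite{DG}. The large $q$ form can be checked directly when $\rho_a=1$, $\rho_b=0$. The shortest histories with $Q_t=n$ then consist of $n^2$ jumps, and are counted by the standard Young tableaux of an $n\times n$ square. Their weight at short times is $t^{n^2}\prod_{j<n}j!/(n+j)!$, whose logarithm is $-n^2\log(4n/t)+\frac32n^2+O(\log n)$.

\medskip\noindent
{\bf Remark:} For $\Lambda\le t^{1-\eta}$, with $\eta>0$ fixed, (\ref{main}) reduces to
$$\log\langle e^{\lambda Q_t}\rangle=\sqrt t\,F(\omega)+\frac{\Lambda^2}{2\pi^2}+O(\log^2t).$$
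The leading behavior (\ref{old}) persists as long as $\Lambda\ll t$. It fails for $\Lambda\sim t$, because $\Psi(\ell)>\frac4{3\pi}\ell^{3/2}$.

\medskip\noindent
{\bf Remark:} The error in (\ref{dist}) is optimal up to one logarithm. For $\rho_a=\rho_b=1/2$ and $n=0$ the infimum vanishes, whereas $\Pro(Q_t=0)$ is of order $t^{-1/4}$.

\medskip

Section II turns the determinant of \cite{DG} into the partition function of a finite Coulomb gas. Section III solves the variational problem which governs this gas. We prove (\ref{main}) in section IV, and deduce (\ref{dist}) and (\ref{tail}) in section V. Two technical estimates are left to the appendices. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are numerical, and $\TV(f)$ is the total variation of $f$.

\section{From the Fredholm determinant to a Coulomb gas}

The only property of the SSEP that we need is the following exact formula (\cite{DG}, section III and appendix B; see also \cite{IMS}). For small $\lambda$,
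$$\log\langle e^{\lambda Q_t}\rangle=-\sum_{n\ge1}\frac{(-\omega)^n}n\int_{[0,t]^n}\oint\ \prod_{j=1}^n\frac{ds_j\,dz_j}{2i\pi z_j}\,e^{s_j(z_{j+1}+1/z_j-2)},$$
where $z_{n+1}=z_1$ and the contours are small circles around 0. Each $z_j$ integral gives a Bessel function $I_0(2\sqrt{s_{j-1}s_j})$. Therefore
\begin{equation}
\langle e^{\lambda Q_t}\rangle=\det(1+\omega{\cal K}),\qquad
{\cal K}(s,s')=e^{-s-s'}I_0(2\sqrt{ss'})\quad\mbox{on }L^2(0,t).
\label{fred}
\end{equation}
Both sides are entire in $\lambda$, since $|Q_t|$ is bounded by a Poisson number of jump attempts. Hence (\ref{fred}) holds for all $\lambda$.

Let $\tau=2\sqrt t$. The Hankel transform $f(k)=\sqrt2\int_0^t\psi(s)J_0(2k\sqrt s)\,ds$ maps $L^2(0,t)$ isometrically onto the space of even entire functions of exponential type at most $\tau$ for which $\|f\|^2=\int_0^\infty f^2\,k\,dk$ is finite. This is the Paley--Wiener theorem for radial functions in the plane \cite{Griffith}. Weber's integral ${\cal K}(s,s')=\int_0^\infty e^{-k^2}J_0(2k\sqrt s)J_0(2k\sqrt{s'})\,2k\,dk$ shows that
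\begin{equation}
(\psi,{\cal K}\psi)=\int_0^\infty e^{-k^2}f(k)^2\,k\,dk .
\label{form}
\end{equation}
The eigenvalues $\mu_1\ge\mu_2\ge\dots$ of $\cal K$ thus lie in $(0,1)$, and $\sum_j\mu_j=\tr{\cal K}\le t$. As $J_0(x)^2\le2/(\pi x)$, any orthonormal basis $(f_j)$ satisfies
\begin{equation}
k\sum_jf_j(k)^2=2k\int_0^tJ_0(2k\sqrt s)^2\,ds\le\tau .
\label{diag}
\end{equation}

\noindent
{\bf Remark:} By (\ref{form}), the determinant is the average of $\prod_i(1+\omega e^{-k_i^2})$ over the Bessel point process of index 0. Representations of this kind are known for asymmetric exclusion \cite{BO}, and the asymptotics of Bessel determinants with a fixed symbol are treated in \cite{BE}. Averages whose factors are smaller than 1 are known as finite-temperature Bessel determinants \cite{Ruzza,FTB}. Here the factors can be exponentially large in $t$, and we need bounds which are uniform in $\omega$.

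\medskip

Let us first settle the case $\omega\le0$. Denote by $\zeta_j<\pi j$ the positive zeros of $J_0$. The functions $J_0(\zeta_i\sqrt{s/t})$, $i\le j$, are radial Dirichlet modes of a disc of radius $\tau$, so that $\int k^2f^2\,k\,dk\le(\zeta_j/\tau)^2\|f\|^2$ on their span. Jensen's inequality and the min-max principle give
\begin{equation}
\mu_j\ge e^{-\pi^2j^2/4t},
\label{mulow}
\end{equation}
and hence $\tr{\cal K}^n\ge\sqrt{t/\pi n}-1$. Jensen's inequality also gives $\mu_j^n\le\int e^{-nk^2}f_j^2\,k\,dk$ for the normalized eigenfunctions. Summing over $j$,
$$\tr{\cal K}^n\le\int_0^{t/n}e^{-2s}I_0(2s)\,ds\le\min\left\{\frac tn,\ \sqrt{\frac t{\pi n}}+C\right\}.$$
Thus $|\tr{\cal K}^n-\sqrt{t/\pi n}|\le C\min(1,\sqrt{t/n})$. Comparing the power series of $\log\det(1+\omega{\cal K})$ and of $\sqrt tF(\omega)$, we see that they differ by at most $C\log(1+t)$ for $|\omega|\le1$. This proves (\ref{main}) for $\omega\le0$.

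\medskip

For $\omega>0$ we use a gas of $N$ charges on $[0,\pi]$,
\begin{equation}
Z_N[g]=\frac1{N!}\int_{[0,\pi]^N}\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_ig(\theta_i)\sin\theta_i\,d\theta_i,\qquad D_N[g]=\frac{Z_N[g]}{Z_N[1]},
\label{gas}
\end{equation}
with the following choice of parameters:
\begin{equation}
X=1+t+\Lambda,\qquad M=\lceil X^{12}\rceil,\qquad p=\lceil M^{1/4}\rceil,\qquad h=\tau/M,\qquad w(\theta)=1+\omega e^{-\theta^2/h^2}.
\label{param}
\end{equation}
We show in appendix A that
\begin{equation}
C^{-1}D_{M-1}[w]\le\langle e^{\lambda Q_t}\rangle\le C\,D_{M+p}[w].
\label{sandwich}
\end{equation}
The number of charges is only a power of $X$, so we can afford errors which are logarithmic in $N$.

\section{The obstacle problem}

Let $|\nabla|$ be the operator which multiplies the Fourier mode $e^{ixk}$ by $|x|$, so that $|\nabla|f$ is the Hilbert transform of $f'$. For even, Lipschitz and compactly supported $f$, define
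\begin{equation}
{\cal S}(f)=\frac\tau\pi\int_0^\infty f\,dk+\frac1{4\pi}\int_0^\infty f\,|\nabla|f\,dk .
\label{S}
\end{equation}
Szeg\H{o}'s theorem suggests that ${\cal S}(f)$ is the free energy of the gas in a weight $e^f$, as long as the density $\tau/\pi+|\nabla|f/2\pi$ is positive. Our weight is close to $\exp(\Lambda-k^2)_+$, whose kink would make this density negative. We therefore minimize $\cal S$ over the functions $f\ge(\Lambda-k^2)_+$, and the minimizer opens a gap in the density. In this section we construct it and calculate its value.

Given $t\geq1$ and $m$, let
$$\beta=\frac{\pi\sqrt t}{K-E},\qquad\alpha=\sqrt m\,\beta,\qquad R(k)=\sqrt{(k^2-\alpha^2)(k^2-\beta^2)},$$
where $R$ is analytic in the upper half plane and $R\simeq k^2$ at infinity. On $(0,\alpha)$, $(\alpha,\beta)$ and $(\beta,\infty)$, $R$ equals respectively $-|R|$, $i|R|$ and $|R|$. We will use
\begin{equation}
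\int_0^\alpha\frac{dx}{|R|}=\frac K\beta,\quad\int_0^\alpha\frac{x^2dx}{|R|}=\beta(K-E),\quad
\int_\alpha^\beta\frac{dx}{|R|}=\frac{K'}\beta,\quad\int_\alpha^\beta\frac{x^2dx}{|R|}=\beta E'.
\label{ellint}
\end{equation}
For ${\rm Im}\,k>0$ define
\begin{equation}
W(k)=\frac{4R(k)}{i\pi}\int_0^\alpha\frac{x^2\,dx}{|R(x)|(x^2-k^2)}
=-2k+\frac{4R(k)}{i\pi}\int_\beta^\infty\frac{x^2\,dx}{|R(x)|(x^2-k^2)} .
\label{W}
\end{equation}
The two expressions agree because $2k/R(k)$ is $1/i\pi$ times the Cauchy integral of its real part over the real axis. Together they show that $W$ is continuous up to this axis. By (\ref{ellint}), $W(0)=4i\alpha K/\pi$ and $W=2i\tau+O(k^{-2})$ at infinity. For real $k$ we set
$$v(k)=-\int_k^\infty{\rm Re}\,W,\qquad\sigma(k)=\frac{{\rm Im}\,W(k)}{2\pi},\qquad\Lambda=v(0).$$
Both functions are even. Since $W-2i\tau$ is analytic and decays at infinity,
\begin{equation}
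\sigma=\frac\tau\pi+\frac1{2\pi}|\nabla|v .
\label{sigma}
\end{equation}
The following properties can be read from (\ref{W}), noting that $|R(k)|/|x^2-k^2|$ is monotonic in $k$ in cases (a) and (c).

(a) On $(0,\alpha)$, $v=\Lambda-k^2$, and $\sigma$ decreases from $2\alpha K/\pi^2$ to 0.

(b) On $(\alpha,\beta)$, $\sigma=0$ and $-2k<v'<0$. Hence $v>(\Lambda-k^2)_+$.

(c) On $(\beta,\infty)$, $v=0$, and $\sigma$ increases from 0 to $\tau/\pi$.

\medskip

The function $R\,(W-kW')$ is purely imaginary on the real axis and bounded near the branch points. By reflection it is entire. Its behavior at infinity and its value at 0 then give
\begin{equation}
W-kW'=2i\tau\,\frac{k^2-\kappa}{R(k)},\qquad\kappa=\frac{\alpha^2K}{K-E}.
\label{ode}
\end{equation}
Note that $\kappa>\beta^2$, because $K-E<mK$. We now integrate $2W=(kW)'+(W-kW')$ over $(0,\alpha)$ and over $(\alpha,\beta)$, with $W(\alpha)=-2\alpha$ and $W(\beta)=0$. Using (\ref{ellint}), this produces the two quantities (\ref{qell}):
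\begin{equation}
\int_0^\alpha\sigma\,dk=\frac\tau{2\pi}\int_0^\alpha\frac{\kappa-k^2}{|R|}dk=t\,q,\qquad
\Lambda=\alpha^2-\int_\alpha^\beta W\,dk=\tau\int_\alpha^\beta\frac{\kappa-k^2}{|R|}dk=t\,\ell .
\label{periods}
\end{equation}

To calculate ${\cal S}(v)$ we need two more identities. First, (\ref{sigma}) implies $W=2i\tau-\frac{2i}{\pi k^2}\int_0^\infty v+O(k^{-4})$, and the $k^{-2}$ term of (\ref{ode}) gives
$$\int_0^\infty v\,dk=\frac{\pi\tau}3\left(\kappa-\frac{\alpha^2+\beta^2}2\right).$$
Second, closing the contour shows that $\int_{\mathbb R}k(W-2i\tau)^2dk=0$. The imaginary part of this identity is $\int_0^\infty kv'(\sigma-\tau/\pi)dk=0$, that is, $\int_0^\alpha k^2\sigma\,dk=\frac\tau{2\pi}\int_0^\infty v\,dk$. Therefore
\begin{equation}
{\cal S}(v)=\frac\tau{2\pi}\int_0^\infty v\,dk+\frac12\int_0^\alpha(\Lambda-k^2)\sigma\,dk
=\frac\tau{4\pi}\int_0^\infty v\,dk+\frac{t^2q\ell}2=t^2\,\Psi ,
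\label{Sv}
\end{equation}
with $\Psi$ given by (\ref{PsiPhi}).

\medskip

Let us check that (\ref{qell},\ref{PsiPhi}) define a Legendre pair. The standard derivatives of $K$ and $E$ give
$$\frac{d\log(1+q)}{dm}=\frac{E\,(K-E-mK)}{m(1-m)K(K-E)}<0 .$$
Let $\hat v$ correspond to another value $\hat m$, with the same $t$. The quadratic part of $\cal S$ is positive definite and $\hat v\ge(\hat\Lambda-k^2)_+$, so by (a)--(c)
$${\cal S}(\hat v)>{\cal S}(v)+\int_0^\infty(\hat v-v)\sigma\,dk\ge{\cal S}(v)+(\hat\Lambda-\Lambda)\,tq .$$
This says that $\hat\Psi>\Psi+q(\hat\ell-\ell)$. Exchanging $m$ and $\hat m$, we find that $\ell$ increases with $q$, that $\Psi$ is convex with $\Psi'(\ell)=q$, and that $\Phi(q)=\max_\ell[q\ell-\Psi(\ell)]$.

When $m\to1$, put $y=1/(K-1)$. Up to terms smaller than any power of $y$, one has $m=E=1$ and $K'=E'=\pi/2$, so that
$$q\simeq2y+y^2,\qquad\ell\simeq\pi^2y^2,\qquad\Psi\simeq\frac4{3\pi}\ell^{3/2}+\frac{\ell^2}{2\pi^2},\qquad\Phi\simeq\frac{2\pi^2}3y^3+\frac{\pi^2}2y^4 .$$
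When $m\to0$, the usual series give $q=4/m-2+O(m)$ and $\ell=2q\log(4q/e)+1+o(1)$. Thus $q$ and $\ell$ cover $(0,\infty)$, and we obtain (\ref{limits}), as well as
\begin{equation}
\Phi'(q)\ge c\min(q^2,q),\qquad\Phi(q)\ge c\min(q^3,q^2),\qquad\Psi'(\ell)\le C(\sqrt\ell+\ell).
\label{crude}
\end{equation}

\medskip

We end this section with some rough bounds in terms of $X=1+t+\Lambda$:
\begin{equation}
\beta\le2X,\qquad\sigma\le C\sqrt X,\qquad|v'|\le2\sqrt\Lambda,\qquad\int_{\mathbb R}v\le4X^2,\qquad{\cal S}(v)\le CX^{5/2}.
\label{apriori}
\end{equation}
Indeed $\alpha^2\le\Lambda$, and (\ref{periods}) with $\kappa>\beta^2$ gives $\Lambda\ge\frac\pi4\tau(\beta-\alpha)$, which bounds $\beta$. The bound on $\sigma$ follows from (a)--(c) and $\alpha K\le\beta(K-E)+\alpha E$. By (\ref{ode}), the function $g=-v'/2k\le1$ is non-increasing for $k>0$. Hence $k^2g(k)\le\int_0^k2x\,g(x)dx\le\Lambda$ and $v'^2\le4\Lambda$. The last two bounds follow from $0\le v\le\Lambda$ and (\ref{Sv}).

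\section{Upper and lower bounds on the partition function}

For a real, even, $2\pi$-periodic Lipschitz function $V=V_0+2\sum_{j\ge1}V_j\cos j\theta$, the analogs of (\ref{S}) and (\ref{sigma}) are
$${\cal S}_N(V)=NV_0+\frac12\sum_{j\ge1}jV_j^2=\frac N\pi\int_0^\pi V+\frac1{4\pi}\int_0^\pi V|\nabla|V,\qquad
\sigma_V=\frac N\pi+\frac1{2\pi}|\nabla|V .$$
We are going to prove two inequalities, valid for all $N\ge2$. The first is
\begin{equation}
\log D_N[e^V]\le{\cal S}_N(V)+C\log N .
\label{UB}
\end{equation}
For the second, assume that $\sigma_V$ is continuous, positive and of bounded variation. Then for continuous functions $\eta_1$ and $\eta_2\ge0$ on $[0,\pi]$,
\begin{equation}
\log D_N[e^{V+\eta_1-\eta_2}]\ge{\cal S}_N(V)+\int_0^\pi(\eta_1-2\eta_2)\,\sigma_V-C\,\TV(\eta_1)-C\,[1+\TV(\log\sigma_V)]\log N .
\label{LB}
\end{equation}

Let $Z_N^\pm$ be defined as in (\ref{gas}), with $\sin\theta_i$ replaced by $1\pm\cos\theta_i$. At $g=1$ the three partition functions are products of squared norms of monic orthogonal polynomials. In degree $j$ these are $\pi4^{-j}$ for $Z_N^\pm$, and $\frac{2}{2j+1}4^j\binom{2j}j^{-2}=\pi4^{-j}e^{O(1/(j+1))}$ for $Z_N$. Therefore
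\begin{equation}
\log Z_N^\pm[1]=\log Z_N[1]+O(\log N).
\label{norms}
\end{equation}

By the Cauchy--Schwarz inequality, $Z_N[g]^2\le Z_N^+[g]Z_N^-[g]$. The ratios $Z_N^\pm[g]/Z_N^\pm[1]$ are the Gram determinants, for the weight $g$, of the functions $\sqrt{2/\pi}\cos(j+\frac12)\theta$ and $\sqrt{2/\pi}\sin(j+\frac12)\theta$, $0\le j<N$. Their product is the $2N\times2N$ Toeplitz determinant of symbol $g$. For $g=e^V$, the Toeplitz determinant of size $n$ divided by $e^{nV_0}$ is non-decreasing in $n$, and converges to $\exp\sum_{j\ge1}jV_j^2$ by the strong Szeg\H{o} theorem \cite{Simon}. Our product is thus at most $e^{2{\cal S}_N(V)}$, and (\ref{UB}) follows from (\ref{norms}).

\medskip

For (\ref{LB}) we use a change of variables, a device introduced for Coulomb gases in \cite{J88} and developed in \cite{Shch,BFG}. Let $\langle\cdot\rangle_+$ be the average in the gas $Z_N^+[1]$. This gas is determinantal, with the projection kernel
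\begin{equation}
\Pi(x,y)=\frac1{2\pi}\left[\frac{\sin N(x-y)}{\sin\frac{x-y}2}+\frac{\sin N(x+y)}{\sin\frac{x+y}2}\right].
\label{Pi}
\end{equation}
Its density is $N/\pi+\bar\xi(x)\le2N/\pi$, where $\bar\xi(x)=\frac1\pi\sum_{j=0}^{N-1}\cos(2j+1)x=\frac{\sin2Nx}{2\pi\sin x}$. The primitive of $\bar\xi$ vanishes at $0$ and $\pi$ and is bounded uniformly in $N$. Hence
\begin{equation}
\left|\int_0^\pi f\,\bar\xi\right|\le C\,\TV(f),\qquad\int_0^\pi|\bar\xi|\le C\log N .
\label{xibar}
\end{equation}
Define the increasing map $T$ of $[0,\pi]$ onto itself by $\int_0^{T(x)}\sigma_V=Nx/\pi$, and let
$$L(x,y)=\log\frac{\cos T(x)-\cos T(y)}{\cos x-\cos y},$$
extended by continuity to $x=y$. The substitution $\theta_i=T(x_i)$ in (\ref{gas}) gives
\begin{equation}
\frac{Z_N[g]}{Z_N^+[1]}=\left\langle\exp\Big[\sum_{i,j}L(x_i,x_j)+\sum_i\log g(T(x_i))+\sum_i\log\tan\frac{x_i}2\Big]\right\rangle_+ ,
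\label{change}
\end{equation}
where the terms $i=j$ account for the Jacobian and for the factors $\sin\theta_i$. From $\log|2\cos x-2\cos y|=-2\sum_{j\ge1}\cos jx\cos jy/j$ we get
$$\frac N\pi\int_0^\pi L(x,y)\,dy=\int_0^\pi\log|\cos T(x)-\cos\theta|\left(\sigma_V(\theta)-\frac N\pi\right)d\theta=\frac{V_0-V(T(x))}2 .$$
Now expand around the uniform density, with $d\xi=\sum_i\delta_{x_i}-\frac N\pi dx$. The term linear in $\xi$ is $V_0\int d\xi=0$, and the constant term is $\frac12\int_0^\pi(V+V_0)\sigma_V={\cal S}_N(V)$. Thus
$$\sum_{i,j}L(x_i,x_j)+\sum_iV(T(x_i))={\cal S}_N(V)+\iint L\,d\xi\,d\xi .$$
We apply Jensen's inequality to (\ref{change}) with $g=e^{V+\eta_1-\eta_2}$. Appendix B shows that
\begin{equation}
\left|\left\langle\iint L\,d\xi\,d\xi\right\rangle_+\right|\le C\,[1+\TV(\log\sigma_V)]\log N .
\label{anomaly}
\end{equation}
By (\ref{xibar}), the average of $\sum_i\eta_1(T(x_i))$ is $\int\eta_1\sigma_V+O(\TV(\eta_1))$. That of $\sum_i\eta_2(T(x_i))$ is at most $2\int\eta_2\sigma_V$. That of $\sum_i\log\tan(x_i/2)$ is $-\sum_{j<N}(2j+1)^{-1}$, from the Fourier series of $\log\tan(x/2)$. Together with (\ref{norms}), this proves (\ref{LB}).

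\bigskip

We now apply these inequalities to (\ref{sandwich}). Take $\omega>0$, choose $m$ such that $t\ell=\Lambda=\log(1+\omega)$, and write
$$\log(1+\omega e^{-k^2})=v+\delta-\gamma,\qquad\gamma=v-(\Lambda-k^2)_+ .$$
For $k>0$, the function $\gamma$ is supported in $[\alpha,\beta]$ and $0\le\gamma\le\Lambda$. The function $\delta$ equals $\log[1+(e^{k^2}-1)e^{-\Lambda}]$ for $k^2\le\Lambda$ and $\log(1+\omega e^{-k^2})$ for $k^2\ge\Lambda$. It satisfies $0\le\delta\le e^{-|k^2-\Lambda|}$ and $|\delta'|\le2|k|e^{-|k^2-\Lambda|}$, so that
\begin{equation}
\TV(\delta)\le C,\qquad\|\delta\|_2^2\le\|\delta\|_1\le\frac C{\sqrt{1+\Lambda}},\qquad\|\delta'\|_2^2\le C\sqrt{1+\Lambda}.
\label{delta}
\end{equation}
By (\ref{Gamma}) and (\ref{Sv}),
\begin{equation}
\Gamma_t(\omega)={\cal S}(v)+\frac\tau\pi\int_0^\infty\delta\,dk .
\label{Gamma2}
\end{equation}

Let $\tilde v(\theta)=v(\theta/h)$ for $|\theta|\le\pi$, extended periodically, and define $\tilde\delta$ and $\tilde\gamma$ in the same way. By (\ref{param}) and (\ref{apriori}), $h\beta\le1$ and $h\int_{\mathbb R}v\le1$. For $|\theta|\le\pi$,
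\begin{equation}
|\nabla|\tilde v(\theta)=\frac1h(|\nabla|v)(\theta/h)+b(\theta),\qquad
b(\theta)=-\frac h\pi\sum_{j\ne0}\int\frac{v(k)\,dk}{(\theta+2\pi j-hk)^2},\qquad|b|,|b'|\le1 .
\label{period}
\end{equation}
For $N=M-1$ and $N=M+p$ we have $|Nh-\tau|\le CX^{-8}$, and therefore
\begin{equation}
{\cal S}_N(\tilde v)+\frac N\pi\int_0^\pi\tilde\delta=\Gamma_t(\omega)+O(1).
\label{est1}
\end{equation}
The remaining terms which involve $\delta$ are small:
\begin{equation}
\sum_{j\ge1}j\tilde\delta_j^2\le C\|\delta\|_2\|\delta'\|_2\le C,\qquad
\left|\int_0^\pi\tilde\delta\,|\nabla|\tilde v\right|\le C\log X .
\label{est2}
\end{equation}
To get the second bound, recall that the periodic Hilbert transform has norm at most $Ca$ on $L^a$ for $a\ge2$ \cite{Zygmund}. By H\"older's inequality the integral is at most $Ca\|\delta\|_{a/(a-1)}\|v'\|_a$, where the powers of $h$ have cancelled. By (\ref{delta}), $|v'|\le2\sqrt\Lambda$ and $\|v'\|_1=2\Lambda$, this is at most $Ca(1+\Lambda)^{1/a}$. We take $a=2+\log X$.

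For the upper bound, take $N=M+p$ and $V=\tilde v+\tilde\delta\ge\log w$ in (\ref{UB}). Expanding ${\cal S}_N(V)$ and using (\ref{sandwich},\ref{est1},\ref{est2}), we obtain
$$\log\langle e^{\lambda Q_t}\rangle\le\Gamma_t(\omega)+C\log X .$$

For the lower bound, take $N=M-1$ and $V=(1-\epsilon)\tilde v$ with $\epsilon=X^{-3}$. Then $\log w\ge V+\tilde\delta-\tilde\gamma$, and by (\ref{sigma},\ref{period})
$$\sigma_V(\theta)=\left[\frac{1-\epsilon}h\,\sigma(\theta/h)+\frac{\epsilon M-1}\pi\right]+\frac{1-\epsilon}{2\pi}\,b(\theta).$$
By (a)--(c), the bracket first decreases and then increases on $[0,\pi]$, and it stays between $100$ and $CM\sqrt X$. As $|b|,|b'|\le1$, it follows that $\sigma_V>0$ and $\TV(\log\sigma_V)\le C\log X$. On the support of $\tilde\gamma$ we have $\sigma_V\le\epsilon M$, so $\int\tilde\gamma\sigma_V\le\epsilon\Lambda\tau\beta\le C$. Also ${\cal S}_N(V)\ge(1-\epsilon)^2{\cal S}_N(\tilde v)\ge{\cal S}_N(\tilde v)-C$ by (\ref{apriori}). Inequality (\ref{LB}) with $\eta_1=\tilde\delta$ and $\eta_2=\tilde\gamma$, combined with (\ref{sandwich},\ref{est1},\ref{est2}), now gives
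$$\log\langle e^{\lambda Q_t}\rangle\ge\Gamma_t(\omega)-C\log^2X .$$
This completes the proof of (\ref{main}).

\section{The distribution of the current}

By (\ref{fred}), $\langle e^{\lambda Q_t}\rangle=\prod_j(1+\omega\mu_j)$. Hence $Q_t$ has the law of a sum of independent variables $\chi_j\in\{-1,0,1\}$ with $\Pro(\chi_j=\pm1)=\mu_jr_\pm$. This structure is familiar from quantum transport \cite{LL} and, for exclusion, from \cite{Liggett}. Since $\sqrt{r_+}+\sqrt{r_-}\le1$, each $\chi_j$ has a log-concave distribution, and so does $Q_t$.

Let $\Pro_\lambda$ be the distribution biased by $e^{\lambda Q_t}$, with mean $\bar Q$ and variance $s^2$. Writing $\omega'=d\omega/d\lambda$,
$$\bar Q=\sum_j\frac{\omega'\mu_j}{1+\omega\mu_j},\qquad s^2\le\sum_j\Pro_\lambda(\chi_j\ne0)=\sum_j\frac{(\omega+r_++r_-)\mu_j}{1+\omega\mu_j}.$$
As $\omega'^2=(\omega+r_++r_-)^2-4r_+r_-$, we have $\omega\le|\omega'|\le1+\omega$ for $\omega\ge0$. For $\omega\ge1$ this gives $s^2\le2|\bar Q|$ and, by (\ref{mulow}),
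$$2|\bar Q|\ge\#\{j:\omega\mu_j\ge1\}\ge\frac2\pi\sqrt{t\log\omega}-1 .$$
For $\omega<1$ one has $\Pro_\lambda(\chi_j\ne0)\le\min\{1,2\mu_j/(1-\mu_j)\}\le4\mu_j$. In all cases
\begin{equation}
s^2\le4t+2|\bar Q|,\qquad\Lambda\le C(1+|\bar Q|)^2 .
\label{tilt}
\end{equation}

Fix $n$ of non-zero probability, and let $X_n=1+t+|n|$ and $f(\lambda)=\log\langle e^{\lambda Q_t}\rangle-\lambda n$. Then
\begin{equation}
\log\Pro(Q_t=n)=f(\lambda)+\log\Pro_\lambda(Q_t=n)\le f(\lambda).
\label{cheb}
\end{equation}
By log-concavity we can choose $\lambda$ so that $n$ is a most likely value under $\Pro_\lambda$. Chebyshev's inequality then gives $\Pro_\lambda(Q_t=n)\ge c/(1+s)$, and therefore $(n-\bar Q)^2\le C(1+s)^3$. With (\ref{tilt}), this implies $|\bar Q|\le CX_n$, $s^2\le CX_n$ and $\Lambda\le CX_n^2$. Using (\ref{main}) in (\ref{cheb}), we get
$$\log\Pro(Q_t=n)\ge\inf_\lambda\,[\Gamma_t(\omega)-\lambda n]-C\log^2X_n .$$

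For the reverse inequality we must control large values of $\Lambda$. By (\ref{tilt}) there is a $\Lambda_1=CX_n^2$ such that $|\bar Q|\ge|n|+1$ whenever $\Lambda\ge\Lambda_1$. In this region $\bar Q$ has the sign of $\lambda$, because $\omega$ is convex in $\lambda$ and vanishes at 0. So $f$ grows with slope at least 1 as $|\lambda|$ increases, whereas $|d\Lambda/d\lambda|\le1$. With (\ref{cheb}), this shows that $f(\lambda)\ge\log\Pro(Q_t=n)+(\Lambda-\Lambda_1)_+$ for every $\lambda$. By (\ref{main}),
$$\Gamma_t(\omega)-\lambda n\ge\log\Pro(Q_t=n)+(\Lambda-\Lambda_1)_+-C\log^2(1+t+\Lambda)\ge\log\Pro(Q_t=n)-C\log^2X_n ,$$
which proves (\ref{dist}).

\medskip

To derive (\ref{tail}) we evaluate the infimum for $n\ge1$ and $r_+>0$. By (\ref{delta},\ref{Gamma2}),
\begin{equation}
0\le\Gamma_t(\omega)-t^2\Psi(\Lambda/t)\le C\sqrt{\frac t{1+\Lambda}}\qquad(\omega\ge0).
\label{somm}
\end{equation}
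For every $\lambda$ we have $r_+e^\lambda\le1+\omega\le e^\Lambda$, and so $-\lambda n\ge n\log r_+-\Lambda n$. For $\omega\ge0$ it follows that
$$\Gamma_t(\omega)-\lambda n\ge n\log r_++t^2\Psi(\Lambda/t)-\Lambda n\ge n\log r_+-t^2\Phi(n/t).$$
For $\omega<0$ we have $\Lambda=0$ and $\Gamma_t(\omega)\ge\sqrt tF(-1)$. By (\ref{crude}), $\sqrt tF(-1)\ge-t^2\Phi(n/t)-Ct/n$, as one sees by comparing $n$ with a large multiple of $\sqrt t$. The infimum is thus at least $n\log r_+-t^2\Phi(n/t)-Ct/n$.

Conversely, let $\Lambda_n=t\Phi'(n/t)$ and choose $\lambda>0$ such that $\omega=e^{\Lambda_n}$. Then $r_+e^\lambda\ge e^{\Lambda_n}$ and $0\le\Lambda-\Lambda_n\le e^{-\Lambda_n}$. By (\ref{somm}) and the bound (\ref{crude}) on $\Psi'$,
$$\Gamma_t(\omega)-\lambda n\le n\log r_++t^2\Psi(\Lambda_n/t)-\Lambda_nn+C\sqrt{\frac t{1+\Lambda_n}}+C .$$
Here $t^2\Psi(\Lambda_n/t)-\Lambda_nn=-t^2\Phi(n/t)$. Since $\Lambda_n\ge c\min(n^2/t,n)$, the square root is at most $C(1+t/n)$. With (\ref{dist}), this establishes (\ref{tail}).

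\section{Conclusion}

For a step initial condition, the single function (\ref{Gamma}) describes the current of the SSEP on all scales, up to the square of a logarithm. It reduces to the result of \cite{DG} for $Q_t\sim\sqrt t$, and gives the rate function (\ref{qell},\ref{PsiPhi}) for $Q_t\sim t$. On this second scale the initial densities enter only through the subleading factor $[\rho_a(1-\rho_b)]^{Q_t}$.

Our bounds do not determine the prefactor of the distribution. The upper bound on the generating function loses only one logarithm, and we expect that the second logarithm in (\ref{main}) can be removed. A Riemann--Hilbert analysis, like that of \cite{CMR}, might give the prefactor itself.

The same approach may apply to the current through a bond at a distance of order $t$ from the step, starting from the determinant of \cite{IMS}. It would also be useful to find the density profiles which produce a ballistic current, as these are not given by the macroscopic fluctuation theory.

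\appendix

\section{Reduction (\ref{sandwich}) to a finite number of charges}

In the variable $\theta=hk$, the operator $\omega{\cal K}$ becomes the quadratic form $\int_0^\infty\phi f^2\theta\,d\theta$, where $\phi=w-1$. It acts on even entire functions of type at most $M$, with $\|f\|^2=\int_0^\infty f^2\theta\,d\theta$, and (\ref{diag}) becomes $|\theta|\sum_if_i(\theta)^2\le M$. Similarly, by Heine's formula, $D_N[1+\phi]=\det(1+A)$. Here $A$ is the form $\int_0^\pi\phi P^2\sin\theta\,d\theta$ on cosine polynomials $P$ of degree less than $N$, with $\|P\|^2=\int_0^\pi P^2\sin\theta\,d\theta$.

Let $u(\theta)=\sin\theta/\theta$, $\theta_j=\theta+2\pi j$ for $j\ne0$, and $u_j=|u(\theta+2\pi j)|$ for all $j$. As $\sum_ju_j^2=\cos^2(\theta/2)$,
\begin{equation}
\sum_{j\in\mathbb Z}u_j^a\le1\qquad(a\ge2).
\label{sumu}
\end{equation}
Set $\theta_*=M^{-3/4}$. By (\ref{param}), $\omega\le\exp M^{1/12}$ and $\theta_*^2/h^2\ge M^{5/12}/4$. Therefore
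\begin{equation}
\phi(\theta_*)+\int_{\theta_*}^\infty\phi\le\frac CM,\qquad\omega\,\theta_*^{2p}\le\frac C{M^2},\qquad u^{-2p-1}\le1+\frac CM\ \mbox{ on }[0,\theta_*].
\label{small}
\end{equation}

For the lower bound, associate to each $P$ of degree less than $M-1$ the function $f=Pu^2$, which has type at most $M$. Then
$$\|f\|^2=\int_0^\pi P^2\sin\theta\sum_ju_j^3\,d\theta\le\|P\|^2,\qquad\int_0^\infty\phi f^2\theta\,d\theta\ge\int_0^\pi\phi u^3P^2\sin\theta\,d\theta .$$
The min-max principle gives $\det(1+\omega{\cal K})\ge D_{M-1}[1+\phi u^3]$. By (\ref{small}), $w\le(1+C/M)(1+\phi u^3)$ on $[0,\pi]$, and the first half of (\ref{sandwich}) follows.

For the upper bound, associate to each $f$ of type at most $M$ the periodization
$$P(\theta)=f(\theta)u(\theta)^p+\Delta(\theta),\qquad\Delta(\theta)=\sum_{j\ne0}f(\theta_j)u(\theta_j)^p .$$
The Fourier transform of $fu^p$ is continuous and vanishes outside $(-M-p,M+p)$. By Poisson summation, $P$ is a cosine polynomial of degree less than $N=M+p$. For $0<\theta<\pi$ we have $\sin\theta=u_j|\theta+2\pi j|$, so the Cauchy--Schwarz inequality and (\ref{sumu}) give
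$$P^2\sin\theta\le\Big(\sum_ju_j^{2p+1}\Big)\sum_jf(\theta+2\pi j)^2|\theta+2\pi j|,\qquad\mbox{whence}\quad\|P\|\le\|f\| .$$
On $[0,\theta_*]$ we write $f^2\theta=u^{-2p-1}(P-\Delta)^2\sin\theta$ and use $(P-\Delta)^2\le(1+1/M)P^2+(1+M)\Delta^2$. This yields
$$\int_0^\infty\phi f^2\theta\,d\theta\le\left(1+\frac CM\right)\int_0^\pi\phi P^2\sin\theta\,d\theta+B(f),$$
where
$$B(f)=CM\omega\int_0^{\theta_*}\Delta^2\sin\theta\,d\theta+\int_{\theta_*}^\infty\phi f^2\theta\,d\theta .$$
To bound the trace of the positive form $B$, note that $u_j\le\theta_*/\pi|j|$ for $\theta\le\theta_*$ and $j\ne0$. Summing over an orthonormal basis $(f_i)$,
$$\sum_i\Delta_i^2\sin\theta\le\Big(\sum_{j\ne0}u_j^p\Big)\sum_{j\ne0}u_j^p\,|\theta_j|\sum_if_i(\theta_j)^2\le M\theta_*^{2p},$$
so $\tr B\le C$ by (\ref{small}). For positive operators, $\det(1+A_1+B)\le\det(1+A_1)\,e^{\tr B}$. As $f\mapsto P$ is a contraction, we conclude that
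$$\det(1+\omega{\cal K})\le e^{\tr B}(1+C/M)^ND_N[w]\le C\,D_N[w],$$
which is the second half of (\ref{sandwich}).

\section{Derivation of the bound (\ref{anomaly})}

We start with an elementary fact. Let $g$ be continuous on $[x_0,x_1]$, and let
$$\bar g(x)=\log\left[\frac1{x-x_0}\int_{x_0}^xe^{g}\right].$$
Then $\TV(\bar g)\le\TV(g)$. Indeed $\bar g'=(e^{g-\bar g}-1)/(x-x_0)$ has the sign of $g-\bar g$, and $\bar g(x_0)=g(x_0)$. On each maximal interval where $g\ne\bar g$, the function $\bar g$ is monotonic, starts from the same value as $g$, and does not overtake $g$. Its variation there is thus at most that of $g$. Elsewhere $\bar g'=0$.

Now let $G(x)=L(x,x)$, that is,
$$G(x)=\log T'(x)+\log\frac{T(x)}x+\log\frac{\pi-T(x)}{\pi-x}+H(T(x))-H(x),\qquad H(x)=\log\frac{\sin x}{x(\pi-x)} .$$
The first term has variation $\TV(\log\sigma_V)$. The next two are averages of the first, of the above type, and $H$ is smooth on $[0,\pi]$. Hence
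\begin{equation}
\TV(G)\le3\,\TV(\log\sigma_V)+C .
\label{TVG}
\end{equation}
In the variable $\cos x$, $e^{L(x,y)}$ is the average of $e^G$ between $x$ and $y$. Consequently $\TV(L(x,\cdot))\le\TV(G)$, and $|L(x,x)-L(x,y)|$ is at most the variation of $G$ between $x$ and $y$.

The two-point function of the determinantal gas, together with $\int\Pi(x,y)^2dy=\Pi(x,x)$, gives
$$\left\langle\iint L\,d\xi\,d\xi\right\rangle_+=\iint L(x,y)\,\bar\xi(x)\bar\xi(y)\,dx\,dy+\iint[L(x,x)-L(x,y)]\,\Pi(x,y)^2\,dx\,dy .$$
By (\ref{xibar}), the first term is at most $C\,\TV(G)\log N$ in absolute value. By (\ref{Pi}), $|\Pi(x,y)|\le C\min(N,|x-y|^{-1})$ on $[0,\pi]^2$. The second term is therefore bounded by
$$2\int_0^\pi|dG(z)|\iint_{x<z<y}\Pi(x,y)^2\,dx\,dy\le C\,\TV(G)\int_0^\pi x\min(N^2,x^{-2})\,dx\le C\,\TV(G)\log N .$$
Together with (\ref{TVG}), this proves (\ref{anomaly}).

\begin{thebibliography}{99}
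\bibitem{DG} B. Derrida and A. Gerschenfeld, J. Stat. Phys. {\bf 136}, 1 (2009); arXiv:0902.2364.
\bibitem{TW} C. A. Tracy and H. Widom, Commun. Math. Phys. {\bf 279}, 815 (2008); J. Stat. Phys. {\bf 132}, 291 (2008).
\bibitem{IMS} T. Imamura, K. Mallick and T. Sasamoto, Phys. Rev. Lett. {\bf 118}, 160601 (2017); Commun. Math. Phys. {\bf 384}, 1409 (2021).
\bibitem{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. {\bf 87}, 593 (2015).
\bibitem{MMS} K. Mallick, H. Moriya and T. Sasamoto, Phys. Rev. Lett. {\bf 129}, 040601 (2022).
\bibitem{GPRIB} A. Grabsch, A. Poncet, P. Rizkallah, P. Illien and O. B\'enichou, Sci. Adv. {\bf 8}, eabm5043 (2022).
\bibitem{BG} O. B\'enichou and A. Grabsch, arXiv:2610.18626.
\bibitem{GMMSB} A. Grabsch, H. Moriya, K. Mallick, T. Sasamoto and O. B\'enichou, Phys. Rev. Lett. {\bf 133}, 117102 (2024).
\bibitem{DG2} B. Derrida and A. Gerschenfeld, J. Stat. Phys. {\bf 137}, 978 (2009).
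\bibitem{McC} E. McCulloch, arXiv:2612.37776.
\bibitem{Cantini} L. Cantini, arXiv:2606.27186.
\bibitem{KLD} A. Krajenbrink and P. Le Doussal, arXiv:2505.12034.
\bibitem{SV} S. Sethuraman and S. R. S. Varadhan, Ann. Probab. {\bf 41}, 1461 (2013).
\bibitem{MS} B. Meerson and P. V. Sasorov, Phys. Rev. E {\bf 89}, 010101(R) (2014).
\bibitem{J} K. Johansson, Commun. Math. Phys. {\bf 209}, 437 (2000).
\bibitem{DLM} S. Das, Y. Liao and M. Mucciconi, {\it Lower tail large deviations of the stochastic six vertex model}, preprint (2024).
\bibitem{CMR} M. Cafasso, M. Mucciconi and G. Ruzza, arXiv:2601.05164.
\bibitem{Griffith} J. L. Griffith, J. Proc. Roy. Soc. New South Wales {\bf 89}, 109 (1955).
\bibitem{BO} A. Borodin and G. Olshanski, Commun. Math. Phys. {\bf 353}, 853 (2017).
\bibitem{BE} E. L. Basor and T. Ehrhardt, Commun. Math. Phys. {\bf 234}, 491 (2003).
\bibitem{Ruzza} G. Ruzza, arXiv:2401.11213.
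\bibitem{FTB} {\it Asymptotics of the finite-temperature Bessel kernel determinant}, arXiv:2612.32059.
\bibitem{Simon} B. Simon, {\it The sharp form of the strong Szeg\H{o} theorem}, arXiv:math/0402110.
\bibitem{J88} K. Johansson, Bull. Sci. Math. {\bf 112}, 257 (1988).
\bibitem{Shch} M. Shcherbina, J. Math. Phys. {\bf 55}, 043504 (2014).
\bibitem{BFG} F. Bekerman, A. Figalli and A. Guionnet, Commun. Math. Phys. {\bf 338}, 589 (2015).
\bibitem{Zygmund} A. Zygmund, {\it Trigonometric Series}, chapter VII (Cambridge University Press, 1959).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{Liggett} T. M. Liggett, Stoch. Proc. Appl. {\bf 119}, 1 (2009).
\end{thebibliography}

\end{document}
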